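\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\inner}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RCb}{\overline{\mathrm{RC}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Crystal structure from one commutation relation]
{Crystal structure on rigged configurations from one commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Schilling states that in types $ADE$ every highest weight rigged
configuration of weight $\La$ generates the crystal $B(\La)$. We give a new
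proof in which no rank two relation between Kashiwara operators has to be
checked. A linear shift of the vacancy numbers produces an operator that
commutes with all lowering operators. Iterating it splits off one string as
an elementary crystal, and the theorem follows by induction on the number of
strings.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations arose as labels for the solutions of the Bethe
equations of a quantum spin chain~\cite{Bethe,KKR}. The same states can be
labeled by the highest weight elements in a tensor product of crystals, and in
type $A$ the two labelings are related by the bijection of~\cite{KKR,KSS}.
Schilling~\cite{Sch} went beyond highest weight elements by defining Kashiwara
operators $e_a,f_a$ directly on rigged configurations. Her main
result~\cite[Theorem 3.7]{Sch} is that in types $ADE$ these operators generate
a copy of $B(\La)$ from every highest weight rigged configuration of weight
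$\La$. It underlies the extensions to nonsimply-laced types~\cite{SchS} and to
$B(\infty)$~\cite{SS15,SS17}.

The proof in~\cite{Sch} goes through Stembridge's local axioms~\cite{St}.
Their substance lies in the conditional relations $e_ae_b=e_be_a$ and
$e_ae_b^2e_a=e_be_a^2e_b$ and in their duals. These require following the
selected strings of two colors through up to four steps, a calculation
that~\cite{Sch} leaves to the reader. Two other routes cover parts of the
theorem. In types $A$ and $D$, a long case analysis shows that the bijection
with paths intertwines the Kashiwara operators~\cite{DS,Sak}. For the
component of the empty configuration, Salisbury and Scrimshaw~\cite{SS18}
introduced operators $f_a^*$ by exchanging labels and colabels, and verified
the six conditions of a characterization of $B(\infty)$ due to Tingley and
Webster~\cite{TW}. There the relation between $f_a$ and $f_a^*$ depends on
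whether a statistic $\kappa_a$ is $0$, $1$, or at least $2$.

The proof given here covers the whole theorem. It starts from the operators
of~\cite{SS18}, which is the closest earlier work, but computes colabels after
adding a linear term $ci$, with $c\ge1$, to the vacancy number at length $i$.
In effect this makes $\kappa_a$ infinite. The resulting operator $G_a$
commutes with every lowering operator, unconditionally
(Proposition~\ref{prop:commute}). This identity between words of length two
is the only relation we verify, and it needs an argument only when both
operators have the same color. For $c=1$, repeated application of $G_a$ makes
one string arbitrarily long while its label stabilizes. A very long string
behaves like an elementary crystal in a tensor product
(Lemma~\ref{lem:split}), so the strings can be removed one at a time. The
linear shift and this removal of strings are the new ingredients.

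All calculations are written out, and no result about rigged configurations is
assumed. From crystal theory we use Kashiwara's two standard embeddings, which
are recalled in Section~\ref{sec:crystals}. Section~\ref{sec:rc} contains the
definitions concerning rigged configurations and the proof of Schilling's
theorem (Theorem~\ref{thm:main}).

\section{Crystal graphs}\label{sec:crystals}

Section~\ref{sec:embed} states the facts about crystals that we quote. In
Section~\ref{sec:char} they are turned into a criterion for recognizing
$B(\infty)$.

\subsection{Kashiwara's embeddings}\label{sec:embed}

Let $A=[A_{ab}]_{a,b\in I}$ be a Cartan matrix of type $A$, $D$ or $E$. (Our
$I$ is the set $\overline{I}$ of classical nodes in~\cite{Sch}.) Write
$\alpha_a$, $h_a$, $\La_a$ for the simple roots, simple coroots and fundamental
weights, so that $A_{ab}=\inner{h_a}{\alpha_b}$.

For a dominant weight $\La$, let $B(\La)$ be the crystal of the irreducible
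module of highest weight $\La$, and let $B(\infty)$ be the crystal of the
negative half of the quantum group. They are generated under the $f_a$ by their
highest weight elements $u_\La$ and $u_\infty$, of weights $\La$ and $0$. In
both, $\ve_a(v)$ is the number of times $e_a$ can be applied to $v$, and
$\vp_a(v)=\ve_a(v)+\inner{h_a}{\wt(v)}$. In $B(\infty)$ the element $f_av$ is
always defined, whereas in $B(\La)$ it is defined exactly when $\vp_a(v)>0$.

The \textbf{elementary crystal} $B_a$ has elements $z_a(m)$ for $m\in\Z$. On
$B(\infty)\otimes B_a$ the tensor product rule reads
\begin{align*}
f_b(v\otimes z_a(m))&=
\begin{cases}
v\otimes z_a(m-1)&\text{if $b=a$ and $\vp_a(v)\le -m$,}\\
f_bv\otimes z_a(m)&\text{otherwise,}
\end{cases}\\
\ve_b(v\otimes z_a(m))&=
\begin{cases}
\max\{\ve_a(v),-m-\inner{h_a}{\wt(v)}\}&\text{if $b=a$,}\\
\ve_b(v)&\text{otherwise.}
\end{cases}
\end{align*}

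\begin{theorem}[Kashiwara]\label{thm:K}\mbox{}
\begin{enumerate}
\item \cite[Theorem 5]{K91} There is an injection
$\iota:B(\La)\to B(\infty)$ with $\iota(u_\La)=u_\infty$ that preserves every
$\ve_a$ and satisfies $\iota(f_av)=f_a\iota(v)$ whenever $f_av$ is defined.
\item \cite[Theorem 2.2.1]{K93} For each $a\in I$ there is an injection
$B(\infty)\to B(\infty)\otimes B_a$ with
$u_\infty\mapsto u_\infty\otimes z_a(0)$ that commutes with every $f_b$ and
preserves every $\ve_b$.
\end{enumerate}
\end{theorem}

\subsection{Characterization of $B(\infty)$}\label{sec:char}

By an \textbf{$f$-set} we mean a set $Y$ with maps $f_a:Y\to Y$ and
$\ve_a:Y\to\Z$ for $a\in I$. For a word $w$ in the alphabet $I$, let $f_w$ be
the corresponding product of the $f_a$. Elements $y,y'$ of two $f$-sets are
\textbf{equivalent}, written $y\sim y'$, if
\begin{equation}\label{eq:equiv}
\ve_a(f_wy)=\ve_a(f_wy')
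\qquad\text{and}\qquad
f_wy=f_{w'}y\iff f_wy'=f_{w'}y'
\end{equation}
for all $a\in I$ and all words $w,w'$. In other words, $f_wy\mapsto f_wy'$ is
an isomorphism between the $f$-sets they generate. An injection that commutes
with the $f_a$ and preserves the $\ve_a$ sends each element to an equivalent
one.

Given an $f$-set $Y$ and $a\in I$, make $Y\times\Z$ into an $f$-set, with
elements written $(y,n)_a$, by
\begin{equation}\label{eq:ext}
\begin{split}
f_b(y,n)_a&=
\begin{cases}
(y,n-1)_a&\text{if $b=a$ and $-n\ge\ve_a(y)$,}\\
(f_by,n-A_{ab})_a&\text{otherwise,}
\end{cases}\\
\ve_b(y,n)_a&=
\begin{cases}
\max\{\ve_a(y),-n\}&\text{if $b=a$,}\\
\ve_b(y)&\text{otherwise.}
\end{cases}
\end{split}
\end{equation}
The choice between the cases depends on $y$ only through $\ve_a(y)$. Hence
\begin{equation}\label{eq:functor}
y\sim y'\quad\text{implies}\quad (y,n)_a\sim(y',n)_a.
\end{equation}
For $Y=B(\infty)$, the substitution $n=m+\inner{h_a}{\wt(v)}$ turns the tensor
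product rule into~\eqref{eq:ext}. Thus Theorem~\ref{thm:K}(2) gives
$u_\infty\sim(u_\infty,0)_a$ for all $a$.

This property determines $u_\infty$ up to equivalence. The following lemma is
a variant of~\cite[Proposition 3.2.3]{KS}, proved by the usual iteration of
the embedding; compare~\cite[Section 2.4]{NZ}.

\begin{lemma}\label{lem:char}
If $\ve_a(y)=0$ and $y\sim(y,0)_a$ for all $a\in I$, then $y\sim u_\infty$.
\end{lemma}

\begin{proof}
Fix $d\ge1$, and let $a_1,\ldots,a_N$ consist of $d$ consecutive blocks, each
listing all of $I$. Consider the $f$-set of elements
\[
(y',n_N,\ldots,n_1):=(\cdots((y',n_N)_{a_N},n_{N-1})_{a_{N-1}}\cdots,n_1)_{a_1}.
\]
By the hypothesis and~\eqref{eq:functor}, $y\sim(y,0,\ldots,0)$.

On $(y,n_N,\ldots,n_1)$, the value of $\ve_a$ is the maximum of $0$ and the
numbers $-n_j$ with $a_j=a$. Suppose some such $j$ attains this maximum, and
take the smallest one. Then $f_a$ lowers $n_j$ by one, subtracts $A_{a_ia}$
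from $n_i$ for $i<j$, and changes nothing else. A block in which all
coordinates are still zero guarantees that $j$ exists and lies in that block
or an earlier one. By induction, a word of length $t\le d$ applied to
$(y,0,\ldots,0)$ changes only the first $t$ blocks, in a way that does not
depend on $y$.

The same applies to $u_\infty$. Hence $y$ and $u_\infty$
satisfy~\eqref{eq:equiv} for words of length at most $d$, and $d$ was
arbitrary.
\end{proof}

\section{Crystal structure on rigged configurations}\label{sec:rc}

Sections~\ref{sec:def} and~\ref{sec:ops} set up rigged configurations and
their Kashiwara operators. The operators $G_a$ are constructed in
Section~\ref{sec:G} and applied in Section~\ref{sec:main} to prove the theorem.

\subsection{Definition of rigged configurations}\label{sec:def}

A \textbf{string} is a pair $(i,x)$ of integers, its \textbf{length} $i$ and
its \textbf{label} $x$. A \textbf{rigged configuration} $R$ assigns to each
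color $a\in I$ a finite multiset of strings of positive length, the
$a$-strings. For now the labels are arbitrary. As in~\cite{SS18}, each color
is also given infinitely many \textbf{trivial} strings $(0,0)$. Let $\RR$ be
the set of all rigged configurations, and let $\emptyset\in\RR$ be the one with
only trivial strings.

Let $m_j^{(b)}$ be the number of $b$-strings of length $j\ge1$, and for
$i\ge0$ put
\begin{equation}\label{eq:s}
s_i^{(a)}=-\sum_{b\in I}\sum_{j\ge1}A_{ab}\min(i,j)\,m_j^{(b)}.
\end{equation}
Then $s_{i+1}^{(a)}-s_i^{(a)}=-\sum_b\sum_{j>i}A_{ab}m_j^{(b)}$, and for
$i\ge1$
\begin{equation}\label{eq:second}
s_{i-1}^{(a)}-2s_i^{(a)}+s_{i+1}^{(a)}
=2m_i^{(a)}-\sum_{b\ne a}|A_{ab}|\,m_i^{(b)}.
\end{equation}
Consequently the function $i\mapsto s_i^{(a)}$ is
\begin{enumerate}
\item[(C1)] concave on every interval whose interior contains no length of an
$a$-string;
\item[(C2)] nondecreasing from the greatest length of an $a$-string on, and
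constant from the greatest length of any string on.
\end{enumerate}
Lengthening an $a$-string from $k$ to $k+1$ has the effect
\begin{equation}\label{eq:change}
s_i^{(b)}\mapsto s_i^{(b)}-A_{ba}\,\chi(i>k),
\end{equation}
where $\chi$ is $1$ on true statements and $0$ on false ones.

Fix a \textbf{multiplicity array} $L=(L_j^{(a)})$, that is, a finitely
supported family of nonnegative integers indexed by $a\in I$ and $j\ge1$. The
\textbf{vacancy numbers} and the \textbf{weight} of $R$ are
\[
p_i^{(a)}=\sum_{j\ge1}\min(i,j)L_j^{(a)}+s_i^{(a)},
\qquad
\wt(R)=\sum_{a\in I}\sum_{j\ge1}j\bigl(L_j^{(a)}\La_a-m_j^{(a)}\alpha_a\bigr).
\]
The term involving $L$ is concave and nondecreasing in $i$, and
$p_i^{(a)}=\inner{h_a}{\wt(R)}$ for large $i$. The \textbf{colabel} of an
$a$-string $(i,x)$ is $p_i^{(a)}-x$, and $R$ is \textbf{valid} if all colabels
are nonnegative. For dominant $\La$, the set $\RCb(L,\La)$ of \textbf{highest
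weight} rigged configurations consists of the valid $R$ of weight $\La$ with
nonnegative labels. (The further condition $p_i^{(a)}\ge0$ of~\cite{Sch} then
holds by (C1) and (C2).)

\subsection{Kashiwara operators}\label{sec:ops}

Let $\ve_a(R)$ be minus the smallest label of an $a$-string. Because of the
trivial strings, $\ve_a(R)\ge0$.

\begin{definition}[{\cite[Definition 3.3]{Sch}}]\label{def:ops}
Let $R\in\RR$, $a\in I$ and $x=-\ve_a(R)$.
\begin{enumerate}
\item To obtain $F_aR$, select a longest $a$-string $(k,x)$ with label $x$ and
replace it by $(k+1,x-1)$, keeping the colabels of all other strings. If
$F_aR$ is valid, put $f_aR=F_aR$. Otherwise $f_aR$ is undefined.
\item If $x=0$, then $e_aR$ is undefined. Otherwise, to obtain $e_aR$, select a
shortest $a$-string $(k,x)$ with label $x$ and replace it by $(k-1,x+1)$, or
delete it if $k=1$, keeping the colabels of all other strings.
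\end{enumerate}
\end{definition}

By~\eqref{eq:change}, $F_a$ subtracts $A_{ba}\chi(i>k)$ from the label of each
unselected $b$-string of length $i$. In particular $F_a$ does not depend on
$L$. We regard $\RR$ as an $f$-set with the maps $F_a$ and $\ve_a$.

The next lemma is known (see~\cite[Section 3.2]{Sch} and~\cite{Sak}); we
include its proof.

\begin{lemma}\label{lem:basic}
Let $R\in\RR$ and $a\in I$.
\begin{enumerate}
\item In $F_aR$, the lengthened string is a shortest $a$-string with the
smallest label. Hence $e_aF_aR=R$, and $F_a$ is injective.
\item If $R$ is valid, then $F_aR$ is valid if and only if
$\ve_a(R)+\inner{h_a}{\wt(R)}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(k,x)$ be the selected string. The other $a$-strings of length at most $k$
keep their labels, which are at least $x$. The longer ones have labels at least
$x+1$ in $R$, so at least $x-1$ in $F_aR$. This proves (1).

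For (2), put $q_i=p_i^{(a)}-x$, computed in $R$. Its value for large $i$ is
$q_\infty=\ve_a(R)+\inner{h_a}{\wt(R)}$. The only colabel that changes becomes
$q_{k+1}-1$, so we must show that $q_{k+1}>0$ if and only if $q_\infty>0$.
Validity of $R$ gives $q_k\ge0$, and $q_i\ge1$ whenever $i>k$ is the length of
an $a$-string. If there is such an $i$, then $q_{k+1}>0$ by (C1) and
$q_\infty>0$ by (C2). If not, $q$ is nonnegative, concave and nondecreasing on
$[k,\infty)$, so it is either zero there or positive from $k+1$ on.
\end{proof}

\subsection{A commuting operator}\label{sec:G}

Fix an integer $c\ge1$ and put
\[
r_i^{(a)}=ci+s_i^{(a)}.
\]
The \textbf{dual label} of an $a$-string $(i,x)$ is $r_i^{(a)}-x$. Let $\sigma$
be the involution of $\RR$ that replaces every label by the dual label, and
define
\[
G_a=\sigma F_a\sigma.
\]
Thus $G_a$ selects a longest $a$-string among those with the smallest dual
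label, lengthens it by one, and lowers its dual label by one. On unselected
strings, $G_a$ preserves labels and $F_a$ preserves dual labels.

For $c=0$ this would be the operator $f_a^*$ of~\cite{SS18}. The following
proposition is the counterpart of the case $\kappa_a\ge2$
in~\cite[Section 4]{SS18}, which also rests on concavity and on the symmetry
between the two kinds of labels.

\begin{prop}\label{prop:commute}
For all $a,b\in I$ and $R\in\RR$ we have $F_bG_aR=G_aF_bR$ and
$\ve_b(G_aR)=\ve_b(R)$. Consequently $G_aR\sim R$.
\end{prop}

\begin{proof}
The last claim follows from the first two, since $G_a$ is injective by
Lemma~\ref{lem:basic}(1).

Let $S$ and $T$ be the strings of $R$ selected by $F_b$ and $G_a$, with lengths
$k$ and $l$. Equal strings are interchangeable, and we take $S$ and $T$ to be
different members of the multiset whenever possible. Call $S$ and $T$
\emph{independent} if they are different and each operator can still select its
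string after the other has acted. In that situation $F_bG_aR=G_aF_bR$: on both
sides the lengths are the same, the dual label of $T$ is one less than in $R$,
and all other strings have the labels they have in $F_bR$.

If $b\ne a$, then $G_a$ preserves the lengths and labels of the $b$-strings,
and $F_b$ preserves the lengths and dual labels of the $a$-strings. So $S$ and
$T$ are independent and $\ve_b$ is preserved.

Now let $b=a$, and write $F,G,r_i$ for $F_a,G_a,r_i^{(a)}$, with $r_i$ always
computed in $R$. Let $x$ and $y$ be the smallest label and the smallest dual
label of the $a$-strings of $R$, and put
\[
q_i=r_i-x-y,\qquad M=\max(k,l).
\]
If $i$ is the length of an $a$-string, then
$q_i=(\text{label}-x)+(\text{dual label}-y)$. Both terms are nonnegative, the
first is positive if $i>k$, and the second is positive if $i>l$. By (C1), $q$
is concave between consecutive lengths of $a$-strings. By (C2) and $c\ge1$, it
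is \emph{strictly} increasing from the last such length on. So if $q_j\ge h$,
and $q_i>h$ at all lengths $i>j$ of $a$-strings, then $q_i>h$ for every $i>j$.
Taking $h=-1,0,1$ gives
\begin{equation}\label{eq:q}
\begin{gathered}
q_i\ge0\ \text{ for all $i$},\qquad q_i\ge1\ \text{ for $i>\min(k,l)$},\\
q_{j+1}\ge2\ \text{ if $j\ge M$ and $q_j\ge1$}.
\end{gathered}
\end{equation}
In $FR$ the dual label of $S$ is
\begin{equation}\label{eq:newdual}
(r_{k+1}-2)-(x-1)=y+q_{k+1}-1\ge y.
\end{equation}
Replacing $R$ by $\sigma R$ fixes $q$ and exchanges the roles of $F,S,x$ with
those of $G,T,y$. Each of the three cases below is invariant under this
symmetry.

\smallskip
\emph{Case 1: $S\ne T$ and $q_{M+1}\ge2$.}
If $k<l$, then in $FR$ the string $S$ is no longer than $T$. If $k\ge l$, its
dual label~\eqref{eq:newdual} exceeds $y$. Either way $G$ can still select $T$.
By symmetry $F$ can still select $S$ in $GR$, so $S$ and $T$ are independent.

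\smallskip
Outside Case 1 we have $k=l$ and $q_k=0$. This is clear if $S=T$, and it
follows from~\eqref{eq:q} if $q_{M+1}\le1$. Then all $a$-strings of length $k$
have label $x$ and dual label $y$, and $q_{k+1}\ge1$. We show that $GFR$ has
the following form.
\begin{itemize}
\item[($*$)] Each lengthened string had label $x$ and dual label $y$, and now
has label $x-1$ and dual label $y-1$. For every other string, of color $d$ and
length $i$ say, $A_{da}\chi(i>k)$ has been subtracted from both the label and
the dual label.
\end{itemize}
This description is symmetric in labels and dual labels, as are the changes of
length found below. Therefore $FGR=\sigma GF\sigma R=GFR$. Call a string
\emph{relevant} if its color $d$ satisfies $A_{ad}\ne0$; the other strings are
unaffected by $F$ and $G$.

\smallskip
\emph{Case 2: $k=l$, $q_k=0$ and $q_{k+1}=1$.}
No $a$-string has length $k+1$, since that would force $q_{k+1}\ge2$.
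By~\eqref{eq:q}, $q_{k+2}\ge2$. Now~\eqref{eq:second} at $i=k+1$ shows that
$q_{k+2}=2$ and that no relevant string of $R$ has length $k+1$.

By~\eqref{eq:newdual}, $S$ has dual label $y$ in $FR$, so $G$ selects it. It
ends with length $k+2$, dual label $y-1$, and label
$(r_{k+2}-4)-(y-1)=x-1$. From the other labels $F$ subtracts
$A_{da}\chi(i>k)$, and from the other dual labels $G$ subtracts
$A_{da}\chi(i>k+1)$, which is the same amount. This proves ($*$).

\smallskip
\emph{Case 3: $S=T$ and $q_{k+1}\ge2$.}
By our choice of $S$ and $T$, no other $a$-string has length $k$; in particular
$k\ge1$. Since $q_k=0$ and $q_{k-1}\ge0$, equation~\eqref{eq:second} at $i=k$
forces $q_{k+1}=2$ and $q_{k-1}=0$, and shows that $S$ is the only relevant
string of length $k$. Let $U$ be a longest $a$-string shorter than $S$,
possibly trivial, and let $j$ be its length. On $[j,k]$ the function $q$ is
concave, nonnegative, and zero at $k-1$ and $k$, so it vanishes identically.
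Hence $U$ has label $x$ and dual label $y$, and by~\eqref{eq:second} no
relevant string other than $S$ has length in $(j,k]$.

By~\eqref{eq:newdual}, $S$ has dual label $y+1$ in $FR$, so $G$ selects $U$.
Then $U$ ends with length $j+1$, dual label $y-1$, and label
$(r_{j+1}-2)-(y-1)=x-1$. The string $S$ ends with length $k+1$, label $x-1$,
and dual label $(y+1)-2=y-1$. From the other labels $F$ subtracts
$A_{da}\chi(i>k)$, and from the other dual labels $G$ subtracts
$A_{da}\chi(i>j)$, which is the same amount. This proves ($*$).

\smallskip
In all three cases the string selected by $G$ in $FR$ has dual label $y$. So
$F$ preserves the smallest dual label of the $a$-strings. By symmetry $G$
preserves the smallest label, that is, $\ve_a(GR)=\ve_a(R)$.
\end{proof}

\subsection{Crystal structure}\label{sec:main}

The value $c=1$ has a special property. Suppose that $G_a$ selects a string
$(k,n)$ that is at least as long as all other strings, of every color. Then
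$r_{k+1}^{(a)}=r_k^{(a)}+1$ by (C2), so the label of this string does not
change:
\begin{equation}\label{eq:stable}
(r_{k+1}^{(a)}-2)-(r_k^{(a)}-n-1)=n.
\end{equation}

\begin{lemma}\label{lem:split}
Let $c=1$, $R\in\RR$ and $a\in I$.
\begin{enumerate}
\item There are $R'\in\RR$ and $n\in\Z$ such that, for all large $t$,
$G_a^tR$ consists of $R'$ and one more $a$-string with label $n$.
\item If the string selected by $G_a$ in $R$ is nontrivial, then $R'$ has fewer
nontrivial strings than $R$.
\item We have $R\sim(R',n)_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_t$ be the length selected by $G_a$ in $G_a^tR$.
Lemma~\ref{lem:basic}(1), conjugated by $\sigma$, gives $k_0<k_1<\cdots$. Apart
from the string lengthened last, each string of $G_a^tR$ has either its
original length or length at most $k_{t-1}$. So once $k_t$ exceeds all lengths
in $R$, the selected string is the one lengthened last, and it is the longest
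of all. Together with~\eqref{eq:stable} this proves (1). If $k_0>0$, no trivial
string is ever selected, which proves (2).

For (3), fix $d$ and take $t$ so large that the extra string is longer than
every string of $R'$ by more than $d$. While at most $d$ operators $F_b$ are
applied to $G_a^tR$, it remains strictly longest. It is therefore selected
exactly when $b=a$ and its label is at most that of every other $a$-string. In
that case its label drops by one and the rest is unchanged. Otherwise $F_b$
acts on the rest and subtracts $A_{ab}$ from its label. Hence the pair (rest,
label) follows the rule~\eqref{eq:ext}, with the same values of the $\ve_b$.
The pair also determines the length of the extra string, because
\[
\text{length}+\text{label}-\inner{h_a}{\wt(\text{rest})}
\]
is unchanged at each step. So $G_a^tR$ and $(R',n)_a$ satisfy~\eqref{eq:equiv}
for words of length at most $d$. Since $G_a^tR\sim R$ by
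Proposition~\ref{prop:commute} and $d$ was arbitrary, (3) follows.
\end{proof}

\begin{prop}\label{prop:infty}
If all labels of $R\in\RR$ are nonnegative, then $R\sim u_\infty$.
\end{prop}

\begin{proof}
Let $a\in I$ and $n\ge0$. For $c=n+1$, the configuration $G_a\emptyset$ has the
single nontrivial string $(1,n)$, and it is equivalent to $\emptyset$. Now take
$c=1$. A lone $a$-string $(i,n)$ has dual label $-i-n<0$, so $G_a$ selects it
and by~\eqref{eq:stable} turns it into $(i+1,n)$. Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:empty}
\emptyset\sim(\emptyset,n)_a\qquad\text{for all $a\in I$ and $n\ge0$.}
\end{equation}
In particular $\emptyset\sim u_\infty$ by Lemma~\ref{lem:char}.

We prove $R\sim\emptyset$ by induction on the number of nontrivial strings. Let
$R\ne\emptyset$ have $\mu_b$ nontrivial $b$-strings. As $A$ is positive
definite, there is an $a$ with $\mu_a>0$ and $\sum_bA_{ab}\mu_b\ge1$. For
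$c=1$ this gives $r_1^{(a)}\le0=r_0^{(a)}$. By (C1), $r_j^{(a)}\le0$ at the
length $j$ of a shortest nontrivial $a$-string. That string has a nonnegative
label, hence a nonpositive dual label. So $G_a$ selects a nontrivial string.

By Lemma~\ref{lem:split}, $R\sim(R',n)_a$, where $R'$ has fewer nontrivial
strings. All $\ve_b$ vanish on $R$, hence on $(R',n)_a$. Thus $n\ge0$ and all
labels of $R'$ are nonnegative. The induction hypothesis, \eqref{eq:functor}
and~\eqref{eq:empty} now give
\[
R\sim(R',n)_a\sim(\emptyset,n)_a\sim\emptyset.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{Sch}}]\label{thm:main}
In types $ADE$, let $L$ be any multiplicity array, $\La$ a dominant weight and
$R\in\RCb(L,\La)$. The graph $X_R$ generated from $R$ by the operators
$e_a,f_a$ $(a\in I)$ is isomorphic to the crystal graph $B(\La)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:infty}, $f_wu_\infty\mapsto F_wR$ is a well-defined
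injection $B(\infty)\to\RR$. Composing it with $\iota$ from
Theorem~\ref{thm:K}(1) gives an injection $\psi:B(\La)\to\RR$ with
$\psi(u_\La)=R$. It preserves the $\ve_a$ and satisfies $\psi(f_av)=F_a\psi(v)$
whenever $f_av$ is defined. It also preserves weights, since $\wt(R)=\La$.

Suppose that $\psi(v)$ is valid. By Lemma~\ref{lem:basic}(2), $F_a\psi(v)$ is
valid if and only if $\vp_a(v)>0$, that is, if and only if $f_av$ is defined.
By induction from $u_\La$, every $\psi(v)$ is valid, and
$f_a\psi(v)=\psi(f_av)$, with one side defined exactly when the other is.

Finally, $e_a\psi(v)$ and $e_av$ are both defined exactly when $\ve_a(v)>0$. In
that case $\psi(v)=F_a\psi(e_av)$, so $e_a\psi(v)=\psi(e_av)$ by
Lemma~\ref{lem:basic}(1). Hence the image of $\psi$ is $X_R$, and $\psi$ is the
required isomorphism.
\end{proof}

\begin{example}
In type $A_2$ with $c=1$, list the nontrivial strings of colors $1$ and $2$,
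and let $R=(\{(1,0)\},\{(2,0)\})$. For $a=1$ we have $x=y=0$ and
$(q_0,q_1,q_2)=(0,0,2)$, which is Case 3 of Proposition~\ref{prop:commute}.
Here
\begin{gather*}
F_1R=(\{(2,-1)\},\{(2,1)\}),\qquad G_1R=(\{(2,1)\},\{(2,0)\}),\\
G_1F_1R=F_1G_1R=(\{(2,-1),(1,-1)\},\{(2,1)\}).
\end{gather*}
For $t\ge1$ we have $G_1^tR=(\{(t+1,1)\},\{(2,0)\})$. So $R\sim(R',1)_1$, where
$R'$ has the single $2$-string $(2,0)$. Splitting off this string as well gives
$R\sim((\emptyset,0)_2,1)_1\sim\emptyset$.
\end{example}

\begin{remark}
The symmetry of $A$ was not needed, and positive definiteness was used only to
choose $a$ in the induction step of Proposition~\ref{prop:infty}. There it
suffices that $A$ has a positive definite symmetrization. So, with the vacancy
numbers defined from~\eqref{eq:s}, the proof applies to every finite type. For
$R=\emptyset$ it applies to every symmetrizable Cartan matrix, and it recovers
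the models for $B(\infty)$ and $B(\La)$ of~\cite{SS15,SS17} without diagram
folding.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bethe} H.~Bethe,
\textit{Zur Theorie der Metalle I},
Z. Phys. \textbf{71} (1931), 205--226.

\bibitem{DS} L.~Deka and A.~Schilling,
\textit{New fermionic formula for unrestricted Kostka polynomials},
J. Combin. Theory Ser. A \textbf{113} (2006), 1435--1461.

\bibitem{K91} M.~Kashiwara,
\textit{On crystal bases of the $q$-analogue of universal enveloping algebras},
Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K93} M.~Kashiwara,
\textit{The crystal base and Littelmann's refined Demazure character formula},
Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{KS} M.~Kashiwara and Y.~Saito,
\textit{Geometric construction of crystal bases},
Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KKR} S.~V.~Kerov, A.~N.~Kirillov and N.~Yu.~Reshetikhin,
\textit{Combinatorics, the Bethe ansatz and representations of the symmetric
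group},
J. Soviet Math. \textbf{41} (1988), 916--924.

\bibitem{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono,
\textit{A bijection between Littlewood--Richardson tableaux and rigged
configurations},
Selecta Math. (N.S.) \textbf{8} (2002), 67--135.

\bibitem{NZ} T.~Nakashima and A.~Zelevinsky,
\textit{Polyhedral realizations of crystal bases for quantized Kac--Moody
algebras},
Adv. Math. \textbf{131} (1997), 253--278.

\bibitem{Sak} R.~Sakamoto,
\textit{Rigged configurations and Kashiwara operators},
SIGMA \textbf{10} (2014), 028; arXiv:1302.4562.

\bibitem{SS15} B.~Salisbury and T.~Scrimshaw,
\textit{A rigged configuration model for $B(\infty)$},
J. Combin. Theory Ser. A \textbf{133} (2015), 29--57; arXiv:1404.6539.

\bibitem{SS17} B.~Salisbury and T.~Scrimshaw,
\textit{Rigged configurations for all symmetrizable types},
Electron. J. Combin. \textbf{24} (2017), P1.30; arXiv:1509.07833.

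\bibitem{SS18} B.~Salisbury and T.~Scrimshaw,
\textit{Rigged configurations and the $*$-involution},
Lett. Math. Phys. \textbf{108} (2018), 1985--2007; arXiv:1601.06137.

\bibitem{Sch} A.~Schilling,
\textit{Crystal structure on rigged configurations},
Int. Math. Res. Not. (2006), Art. ID 97376; arXiv:math/0508107.

\bibitem{SchS} A.~Schilling and T.~Scrimshaw,
\textit{Crystal structure on rigged configurations and the filling map},
Electron. J. Combin. \textbf{22} (2015), P1.73; arXiv:1409.2920.

\bibitem{St} J.~R.~Stembridge,
\textit{A local characterization of simply-laced crystals},
Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem{TW} P.~Tingley and B.~Webster,
\textit{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras},
Compos. Math. \textbf{152} (2016), 1648--1696.

\end{thebibliography}

\end{document}
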